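\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ent}{\mathrm H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp Partition-Function Estimates]{Sharp Partition-Function Estimates for Coulomb and Riesz Modulated Energies at All Exponents and Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

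\begin{abstract}
We study the centered partition function of logarithmic, Riesz, and Bessel--Riesz gases on $\R^d$ in the whole range $0\le s<d$. For an arbitrary reference measure of finite energy, it is bounded in $N$ if and only if the centered kernel is square integrable. For a bounded reference density, we determine the order of its logarithm for every $N$ and every temperature, and its leading constant in the weak-coupling regime. The result is the Debye--H\"uckel law for $0<s<d/2$, an explicit multiple of $\log N$ at fixed temperature for $s=d/2$, and an explicit multiple of $\beta^{d/s}N^{2-d/s}$ for $s>d/2$. The proofs rest on two inequalities for general positive semidefinite kernels, one of which answers a question of Duerinckx and Jabin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once the mean-field term has been removed from the free energy of $N$ repelling particles, what remains is the logarithm of a centered partition function. It controls the entropy that separates the Gibbs law from a product law, and it is the additive error in modulated free energy arguments. This article determines its size for all locally integrable Coulomb--Riesz kernels, jointly in the particle number and the temperature.

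We keep the normalization of Wang and Zhao \cite{WZ}. For $0<s<d$ and $m\ge0$, let $g=g_{d,s}^{(m)}$ have Fourier transform
\[
 \widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x=(m^2+|\xi|^2)^{-(d-s)/2}.
\]
When $m=0$, this is $g_{d,s}=c_{d,s}|x|^{-s}$. For $s=0$ we take $m=0$ and $g=-c_{d,0}\log|x|$, where $c_{d,0}=2(4\pi)^{-d/2}/\Gamma(d/2)$. Given a probability measure $\rho$, put
\[
 g_\rho^\circ(x,y)=g(x-y)-(g*\rho)(x)-(g*\rho)(y)+\int g*\rho\dd\rho .
\]
For $N\ge2$ and $\beta>0$, the modulated energy and its partition function are
\[
 \cU_N(g)=\frac1{N-1}\sum_{i<j}g^\circ_\rho(X_i,X_j),\qquad
 \cZ_{N,\rho}(\beta;g)=\E_{\rho^{\otimes N}}e^{-\beta\cU_N(g)} .
\]
Throughout, $v_d$ is the volume of the unit ball, and
\[
 F_N(\beta)=\log\cZ_{N,\rho}(\beta;g),\qquad \alpha=d-s,\qquad
 \eps=\frac\beta{N-1},\qquad \gamma=\beta N^{s/d-1}.
\]
For $s>0$, the \emph{coupling parameter} $\gamma$ is the order of the interaction of two particles at distance $N^{-1/d}$, in units of the temperature.

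\begin{assumption}\label{A1}
The Borel probability measure $\rho$ on $\R^d$ satisfies $\iint|g(x-y)|\,\rho(\mathrm dx)\rho(\mathrm dy)<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
In addition, $\rho$ has a bounded density, also written $\rho$.
\end{assumption}

The first assumption serves to define $g^\circ_\rho$. When $s=0$, it implies $\int\log(2+|x|)\dd\rho<\infty$. When $s>0$, every bounded density satisfies it.

\subsection{A criterion for uniform boundedness}

Our first result characterizes the reference measures for which a uniform estimate holds.

\begin{theorem}\label{thm:criterion}
Let $0\le s<d$ and $\beta>0$, and let Assumption~\ref{A1} hold.
\begin{enumerate}
\item[(i)] If $g^\circ_\rho\in L^2(\rho^{\otimes2})$, then $\sup_{N\ge2}\cZ_{N,\rho}(\beta;g)<\infty$, and
\[
 \lim_{N\to\infty}\cZ_{N,\rho}(\beta;g)=\operatorname{det}_2(1+\beta A)^{-1/2},
\]
where $A$ is the operator on $L^2(\rho)$ with kernel $g^\circ_\rho$.
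\item[(ii)] Otherwise, $\cZ_{N,\rho}(\beta;g)\to\infty$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) was proved for bounded densities and $s<d/2$ by Wang and Zhao \cite[Theorems 1.1 and 1.3]{WZ}, and independently by Delgadino, Gvalani, and Rosenzweig \cite[Section 2.2]{DGR}. For $s=0$, both articles use an extra tail condition to obtain the limit, and \cite{WZ} also uses it for the bound. Here $\rho$ may be singular and $g*\rho$ may be unbounded. For instance, when $0<s<d/2$, part (i) covers all densities in $L^{d/(d-s)}$, by the Hardy--Littlewood--Sobolev inequality. It also covers all measures with $\rho(B(x,t))\le Ct^\kappa$ for some $\kappa>2s$.

\subsection{The order of the free energy}

The second result is a two-sided estimate with no restriction on $s$, $N$, or $\beta$. We write $a\asymp b$ if $a/b$ lies between positive constants that depend only on $d,s,m,\rho$.

\begin{theorem}\label{thm:order}
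Let Assumption~\ref{A2} hold, and let $N\ge2$ and $\beta>0$. If $s=0$, then
\[
 F_N(\beta)\asymp\beta\log\bigl(1+\min\{\beta,N\}\bigr).
\]
If $0<s<d$, then $F_N(\beta)\asymp\beta N^{s/d}$ for $\gamma\ge1$, while for $\gamma\le1$,
\[
 F_N(\beta)\asymp
 \begin{cases}
  \min\{\beta^2,\beta^{d/(d-s)}\},&0<s<d/2,\\[2pt]
  \beta^2\log\Bigl(2+\dfrac N{\beta(1+\beta)}\Bigr),&s=d/2,\\[6pt]
  \beta^{d/s}N^{2-d/s},&d/2<s<d.
 \end{cases}
\]
\end{theorem}

For $s<d/2$, the $N$-independent upper bounds are those of \cite[Theorem 1.1]{WZ}. Their sharpness for large $\beta$ is shown there after the limit $N\to\infty$, for densities bounded below on a ball. Theorem~\ref{thm:order} gives the lower bound at every $N$, without that hypothesis.

For $s\ge d/2$, Duerinckx and Jabin \cite[Theorem 2.1(iii)]{DJ} obtained the upper bounds $C+C\beta^2\log N$ and $C+C\beta^{d/s}N^{2-d/s}$ for the uniform measure on the torus and small $\beta$. They expected these to be optimal. The lower bounds of \cite[Section 2.2]{DGR}, in a slightly different normalization, have order $\log\log N$ and $(\log N)^{2-d/s}$, respectively. Theorem~\ref{thm:order} closes this gap on $\R^d$, at every temperature.

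\subsection{Leading constants}

Below, $a\sim b$ in a regime means that $a/b\to1$ along every sequence of pairs $(N,\beta)$ in that regime. In particular, (iii) and (iv) include the case of fixed $\beta$ and $N\to\infty$.

\begin{theorem}\label{thm:constants}
Let Assumption~\ref{A2} hold.
\begin{enumerate}
\item[(i)] If $s=0$ and $\min\{\beta,N\}\to\infty$, then
\[
 F_N(\beta)\sim\frac{c_{d,0}}{2d}\,\beta\log\min\{\beta,N\}.
\]
\item[(ii)] If $0<s<d/2$, $\beta\to\infty$, and $\gamma\to0$, then
\[
 F_N(\beta)\sim a_{d,s}\,\beta^{d/(d-s)}\int\rho^{d/(d-s)},\qquad
 a_{d,s}=\frac{\pi v_d}{2(2\pi)^d\sin\frac{\pi s}{d-s}} .
\]
\item[(iii)] If $s=d/2$ and $\gamma\to0$, then
\[
 F_N(\beta)\sim v_d\binom N2(c_{d,s}\eps)^2\log\frac1{\eps(1+\beta)}\int\rho^2 .
\]
\item[(iv)] If $d/2<s<d$ and $\gamma\to0$, then
\[
 F_N(\beta)\sim\frac{s\,v_d}{d-s}\,\Gamma\Bigl(2-\frac ds\Bigr)\binom N2(c_{d,s}\eps)^{d/s}\int\rho^2 .
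\]
\end{enumerate}
\end{theorem}

For the Coulomb gas in $\R^3$, part (ii) is the Debye--H\"uckel law $F_N\sim\frac{\beta^{3/2}}{12\pi}\int\rho^{3/2}$, on the entire range $1\ll\beta\ll N^{2/3}$. In $\R^4$, part (iii) gives $F_N\sim\frac{\beta^2}{64\pi^2}\log N\int\rho^2$ at fixed $\beta$.

\begin{corollary}\label{cor:entropy}
Let $\mathsf P_N^\beta=\cZ_{N,\rho}(\beta;g)^{-1}e^{-\beta\cU_N(g)}\rho^{\otimes N}$. In regimes \textup{(ii)--(iv)} of Theorem~\ref{thm:constants},
\[
 \Ent(\mathsf P^\beta_N\mid\rho^{\otimes N})\sim(p-1)F_N(\beta),\qquad p=\frac d{\max\{s,d-s\}} .
\]
\end{corollary}

At fixed temperature, the Coulomb relative entropy per particle therefore has exact order $N^{-1}\log N$ for $d=4$, and $N^{-2/(d-2)}$ for $d\ge5$.

When $s>0$ and $\gamma$ stays away from zero, we obtain the order of $F_N$ but do not identify a constant. That is the regime of the microscopic variational problem studied in \cite{LS}.

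\subsection{Method and related works}

Uniform bounds for centered partition functions were used by Jabin and Wang \cite{JW} for bounded kernels, and were proved at all temperatures for logarithmic kernels by Delgadino and Gvalani \cite{DG}. The arguments of \cite{DJ,WZ} use a cluster expansion, and those of \cite{DGR} use inequalities for $U$-statistics. We keep the heat kernel splitting of \cite{WZ}, and replace these tools by two inequalities that lose no constant.

Theorem~\ref{thm:pair} compares the free energy with the second virial term. It follows from the conditional law of two particles, in which positive semidefiniteness gives the error a favorable sign. It also answers the question in \cite[Remark 1.2]{DJ}; see Remark~\ref{rem:DJ}.

Theorem~\ref{thm:det} bounds the partition function by a power of its determinant limit, at finite $N$. Its proof combines the sine-Gordon transformation, a Gaussian domination bound of Fr\"ohlich--Park type \cite{FP}, and a variance inequality in the spirit of Mermin \cite{Mermin}.

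The lower bounds use trial states whose one-particle marginal is exactly $\rho$. The idea of gluing such states comes from density functional theory \cite{LLS}. For $s=0$ we use a decomposition into balls as in \cite{FL}, and an entropy bound for urns due to Stam \cite{Stam}.

Kennedy \cite{Kennedy} proved the Debye--H\"uckel limit for charge-symmetric systems in the grand canonical ensemble; see the survey \cite{BM}. Boursier and Lebl\'e \cite{BL} obtain Debye--H\"uckel asymptotics for the two-dimensional one-component plasma in infinite volume. The pointwise energy bound behind the order $\beta N^{s/d}$ is well known; see \cite{PS}.

\subsection{Outline of the article}

Section~\ref{sec:prelim} fixes notation and decomposes the kernel. Section~\ref{sec:general} contains the two general inequalities, and Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. Trial states are constructed in Section~\ref{sec:trial}. The remaining results are proved in Section~\ref{sec:asymptotics}.

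\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $(E,\mu)$ be a standard Borel probability space. Integrals without a displayed measure are taken against $\mu$ or $\mu^{\otimes2}$. The centering $K^\circ=K^\circ_\mu$ of a kernel is defined as for $g$. It is the orthogonal projection in $L^2(\mu^{\otimes2})$ onto kernels with zero mean in each variable.

We call $W$ \emph{admissible} if it is symmetric and integrable, has zero mean in each variable, and satisfies $\iint W(x,y)f(x)f(y)\ge0$ for all bounded $f$. We write $A_W$ for its integral operator, and set
\[
 z_n(W)=\E_{\mu^{\otimes n}}\exp\Bigl(-\sum_{i<j}W(X_i,X_j)\Bigr).
\]
The corresponding Gibbs law is $P_{n,W}$. The $k$-particle marginal of a symmetric law $P$ is $P^{(k)}$, and $\Ent$ is relative entropy. For a finite partition $\cP$ of $E$, let $W_\cP$ be the conditional expectation of $W$ on $\cP\times\cP$. It is admissible if $W$ is. Conditional Jensen gives
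\begin{equation}\label{eq:jensen}
 1=z_0(W)=z_1(W)\le z_2(W)\le\cdots,\qquad z_n(W_\cP)\le z_n(W).
\end{equation}
We will also use the Gibbs variational inequality
\begin{equation}\label{eq:gibbs}
 \log z_n(W)\ge-\E_P\sum_{i<j}W(X_i,X_j)-\Ent(P\mid\mu^{\otimes n}),
\end{equation}
with equality for $P=P_{n,W}$. Note that $F_N(\beta)=\log z_N(\eps g^\circ_\rho)$. Since $F_N$ is convex and vanishes at $0$, the ratio $F_N(\beta)/\beta$ is nondecreasing.

Two functions appear throughout:
\[
 \psi(u)=e^{-u}-1+u,\qquad \omega(u)=u-\log(1+u).
\]
We have $0\le\psi(u)\le\frac12u^2e^{u_-}$, and $\psi(u)\ge u^2/2$ for $u\le0$. Moreover, $\psi(\theta u)\ge\theta^2\psi(u)$ for $u\ge0$ and $0\le\theta\le1$. On $(0,\infty)$, the function $\omega$ is increasing and convex, and $\omega(u)/u^2$ decreases from $1/2$. Hence, for a nonnegative compact operator $T$ and an orthonormal family $(e_k)$,
\begin{equation}\label{eq:trace}
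 \omega(\|T\|_{\rm HS})\le\Tr\omega(T)\le\tfrac12\|T\|^2_{\rm HS},\qquad
 \Tr\omega(T)\ge\sum_k\omega(\langle e_k,Te_k\rangle).
\end{equation}
By the min--max principle, compressing $T$ to a subspace does not increase $\Tr\omega(T)$. Also, $\det_2(1+T)=e^{-\Tr\omega(T)}$.

Finally, suppose that $E$ is finite, $\mu_n\to\mu$, and $nW_n\to K$, where $W_n$ is admissible for $\mu_n$. By the multinomial central limit theorem, $\sum_{i<j}W_n(X_i,X_j)$ converges in law to $\frac12\sum_j\kappa_j(Z_j^2-1)$. Here the $\kappa_j$ are the eigenvalues of $A_K$, and the $Z_j$ are independent standard Gaussians. Fatou's lemma gives
\begin{equation}\label{eq:finite}
 \liminf_{n\to\infty}\log z_n(W_n)\ge\tfrac12\Tr\omega(A_K).
\end{equation}

\subsection{Decomposition into scales}

Define
\[
 \nu(\mathrm dt)=\frac{2(4\pi)^{-d/2}}{\Gamma(\alpha/2)}e^{-m^2t^2}\frac{\mathrm dt}{t^{1+s}},\qquad
 \varphi(z)=\begin{cases}e^{-|z|^2/4},&s>0,\\ v_d^{-1}|B(0,1)\cap B(z,1)|,&s=0.\end{cases}
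\]
The profile $\varphi$ is positive definite and radially nonincreasing, with $\varphi(0)=1$. For $s>0$, the heat kernel representation reads $g=\int_0^\infty\varphi(\cdot/t)\,\nu(\mathrm dt)$. For $s=0$, scaling shows that $g$ equals $\int_0^\infty(\varphi(\cdot/t)-\one_{t>1})\,\nu(\mathrm dt)$ up to a constant. Put
\[
 r_\ell=\int_0^\ell\varphi(\cdot/t)\,\nu(\mathrm dt),\qquad g_\ell=g-r_\ell .
\]
Under Assumption~\ref{A1}, the centerings of $g$, $g_\ell$, and $r_\ell$ are admissible, being integrals of admissible kernels. We have $r_\ell\ge0$ and $\|r_\ell\|_1\le C\ell^\alpha$. If $s=0$, then $\|r_\ell\|_2^2=C\ell^d$. If $s>0$, then
\begin{equation}\label{eq:scales}
 0\le g_\ell\le C\ell^{-s},\qquad 0\le\widehat{g_\ell}\le|\xi|^{-\alpha},\qquad
 r_\ell(z)\le C|z|^{-s}e^{-|z|^2/8\ell^2}.
\end{equation}
In that case also $g\le g_{d,s}$, and $g/g_{d,s}\to1$ at the origin.

Let $r\ge0$ be an even kernel, and let $G\ge0$ be continuous and positive definite. Dropping the pair sum for $r$, and completing it by the diagonal for $G$, we obtain
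\begin{equation}\label{eq:pointwise}
 \cU_N(r)\ge-\sum_i(r*\rho)(X_i),\qquad
 \cU_N(G)\ge-\frac N{2(N-1)}\Bigl(G(0)+\int G*\rho\dd\rho\Bigr).
\end{equation}

\begin{lemma}\label{lem:long}
Under Assumption~\ref{A1}, the kernel $(g_1)^\circ_\rho$ is bounded below and belongs to $L^2(\rho^{\otimes2})$. Moreover, $\cU_N(g_1)\ge-C$ for all $N$ and all configurations.
\end{lemma}

\begin{proof}
For $s>0$, use \eqref{eq:scales} and \eqref{eq:pointwise}. Let $s=0$, and set $\theta_t=1-\varphi(\cdot/t)$. Then $\theta_t(x-y)$ is a multiple of $\|\one_{B(x,t)}-\one_{B(y,t)}\|_1$, so it satisfies the triangle inequality. Also $\theta_t(z)\le C\min\{1,|z|/t\}$. The kernel $g_1(x-y)$ has the same centering as
\[
 \widetilde g(x,y)=\int_1^\infty\bigl(\theta_t(x)+\theta_t(y)-\theta_t(x-y)\bigr)\,\nu(\mathrm dt),
\]
and $0\le\widetilde g\le C\log(2+\min\{|x|,|y|\})$. Since $\rho$ has a logarithmic moment, $\widetilde g$ is square integrable and $\int\widetilde g(x,y)\rho(\mathrm dy)$ is bounded. This proves the first assertion.

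Suppose that a set $B$ of mass $p$ contains $k$ particles. If $k\ge1$, then
\[
 \cU_N(\one_B\otimes\one_B)=\frac{k(k-1)}{2(N-1)}-kp+\frac{Np^2}2
 \ge\frac{(k-1-(N-1)p)^2}{2(N-1)}-p\ge-p .
\]
The bound $-p$ is clear if $k=0$. Replacing $B$ by its complement leaves the centered kernel unchanged, so $\cU_N(\one_B\otimes\one_B)\ge-2p(1-p)$. Take $B=B(u,t)$ and integrate against $\mathrm du/(v_dt^d)$. This gives
\[
 \cU_N(\varphi(\cdot/t))\ge-2\int\theta_t*\rho\dd\rho .
\]
The right-hand side is $\nu$-integrable on $(1,\infty)$, again by the logarithmic moment.
\end{proof}

Under Assumption~\ref{A2}, $r_1*\rho$ is bounded. Hence $g^\circ_\rho$ is bounded below and is not zero. It is square integrable if $s<d/2$.

\subsection{A trace inequality}

The following is a semiclassical bound of Berezin--Lieb type. We write $D=-i\nabla$.

\begin{lemma}\label{lem:semiclassical}
Let $0\le V\in L^1\cap L^\infty(\R^d)$ and $0\le a\in L^1(\R^d)$. Then $T=\sqrt V a(D)\sqrt V$ satisfies
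\[
 \Tr\omega(T)\le(2\pi)^{-d}\iint\omega\bigl(V(x)a(\xi)\bigr)\dd x\dd\xi .
\]
\end{lemma}

\begin{proof}
Since $\Tr T=(2\pi)^{-d}\iint Va\dd x\dd\xi<\infty$, we must show that $\Tr\log(1+T)\ge(2\pi)^{-d}\iint\log(1+Va)\dd x\dd\xi$. By monotonicity we may assume that $a$ is bounded. Put $G=a(D)$, $V_t=\min\{V,t\}$, and $T_t=\sqrt GV_t\sqrt G$, so that $T_t\le tG$. For $t'<t$, concavity of $\Tr\log$ gives
\begin{align*}
 \Tr\log(1+T_t)-\Tr\log(1+T_{t'})&\ge\Tr(1+tG)^{-1}(T_t-T_{t'})\\
 &=(2\pi)^{-d}\iint\frac{a\,(V_t-V_{t'})}{1+ta}\dd x\dd\xi .
\end{align*}
Sum over a subdivision of $[0,\|V\|_\infty]$ and let its mesh tend to zero. At $t=\|V\|_\infty$, the operators $T_t$ and $T$ have the same nonzero eigenvalues.
\end{proof}

\section{General exponential estimates}\label{sec:general}

\subsection{Comparison with the second virial term}

\begin{theorem}\label{thm:pair}
Let $n\ge2$, and let $W$ be admissible with $W\ge-\delta/n$. Then $P_{n,W}^{(1)}\le e^\delta\mu$ and
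\[
 \log z_n(W)\le e^{2\delta}\binom n2\iint\psi(W).
\]
If $\delta\le1$, then also $\log z_n(W)\ge(1-C\delta)\binom n2\iint\psi(W)$, with $C$ universal.
\end{theorem}

\begin{proof}
Let $\E$ denote expectation under $P_{n,W}$, and put
\[
 \mathcal D=-\binom n2\E W(X_1,X_2),\qquad I=\iint W(1-e^{-W}).
\]
When $W$ is replaced by $tW$, these become $t\partial_t\log z_n(tW)$ and $t\partial_t\iint\psi(tW)$. The hypotheses hold for $tW$ if $0<t\le1$. It therefore suffices to prove the two inequalities with $\mathcal D$ and $I$ in place of $\log z_n(W)$ and $\iint\psi(W)$.

Define
\[
 h(x)=\sum_{j\ge3}W(x,X_j),\quad \widetilde h(x)=h(x)+W(x,X_2),\quad v=e^{-h},\quad\widetilde v=e^{-\widetilde h}.
\]
Both $h$ and $\widetilde h$ have mean zero and are at least $-\delta$. Thus $1\le\int\widetilde v\le e^\delta$. Given the other particles, $X_1$ has density $\widetilde v/\int\widetilde v\le e^\delta$, which proves the bound on the marginal.

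Given $X_3,\dots,X_n$, the pair $(X_1,X_2)$ has density $\zeta^{-1}e^{-W}\,v\otimes v$. The normalizing constant satisfies $1\le\zeta\le e^{2\delta}$, the first inequality being Jensen's. Therefore
\begin{equation}\label{eq:cavity}
 \binom n2^{-1}\mathcal D=\E\,\zeta^{-1}\iint W(1-e^{-W})\,v\otimes v-\E\,\zeta^{-1}\iint W\,v\otimes v .
\end{equation}
Since $W(1-e^{-W})\ge0$, the first expectation is at most $e^{2\delta}I$. The second is nonnegative, because $W$ is admissible. This proves the upper bound.

Now let $\delta\le1$. We have $\int W_+(x,\cdot)=\int W_-(x,\cdot)\le\delta/n$, so $\E h(x)\le\delta e^\delta$. By Jensen's inequality, $\E[v(x)v(y)]\ge e^{-C\delta}$. The first expectation in \eqref{eq:cavity} is thus at least $(1-C\delta)I$. In the second we may replace $v$ by $v-1$, and Schur's test bounds it by $\frac{2\delta}n\E\|v-1\|_2^2$.

To estimate this norm, note that $u(1-e^{-u})\ge e^{-\delta}(1-e^{-u})^2$ for $u\ge-\delta$. Hence
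\[
 \frac{2\mathcal D}n=-\E\widetilde h(X_1)=\E\,\frac{\int\widetilde h(1-\widetilde v)}{\int\widetilde v}\ge e^{-2\delta}\,\E\|\widetilde v-1\|_2^2 .
\]
The bound on the marginal of $X_2$ also gives
\[
 \E\|v-\widetilde v\|_2^2\le e^{3\delta}\iint(1-e^{-W})^2\le e^{4\delta}I .
\]
So $\E\|v-1\|^2_2\le C(\mathcal D/n+I)$. Inserting this in \eqref{eq:cavity}, we obtain $(1+C\delta)\mathcal D\ge(1-C\delta)\binom n2I$. Since $\mathcal D\ge0$, the lower bound follows.
\end{proof}

\begin{remark}\label{rem:DJ}
Duerinckx and Jabin \cite[Remark 1.2]{DJ} consider even, mean-zero potentials $W\in L^2(\mathbb T^d)$ that are bounded below. They ask whether $\widehat W\ge0$ implies a uniform bound at every temperature. Theorem~\ref{thm:pair} shows that it does:
\[
 \log z_N(\beta W/N)\le\tfrac14\beta^2e^{3\beta\|W_-\|_\infty}\|W\|_2^2 .
\]
Some control of $W_-$ is necessary. If $V$ is a periodic Riesz kernel with $0<s<d/2$ and $a\ne0$, then $W=2V-V(\cdot-a)-V(\cdot+a)$ lies in $L^2$ and has $\widehat W\ge0$, but $z_2(W)=\infty$.
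\end{remark}

\begin{corollary}\label{cor:pair}
Let $w\ge0$ be symmetric, with $w^\circ$ admissible. If $\sup_x\int w(x,\cdot)\le\delta/n$ and $\delta\le1/2$, then
\[
 \log z_n(w^\circ)=(1+O(\delta))\binom n2\iint\psi(w)+O(\delta^2),
\]
with universal constants.
\end{corollary}

\begin{proof}
We have $|w^\circ-w|\le2\delta/n$, so Theorem~\ref{thm:pair} applies with $2\delta$. Since $0\le\psi'(w)\le w$, Taylor's formula gives $|\psi(w^\circ)-\psi(w)|\le2\delta w/n+C\delta^2/n^2$. The integral of the right-hand side is $O(\delta^2/n^2)$.
\end{proof}

\subsection{Comparison with the determinant}

The next estimate requires no bound on the operator norm of $nA_W$.

\begin{theorem}\label{thm:det}
Let $W$ be admissible with $|W|\le\eta$, and put $T=nA_W$. Then
\[
 z_n(W)\le2\exp\Bigl(\tfrac12e^{4\eta}\Tr\omega(T)\Bigr)-1 .
\]
\end{theorem}

\begin{proof}
Along a generating sequence of finite partitions, $W_\cP\to W$ boundedly and almost everywhere, and $A_{W_\cP}$ is a compression of $A_W$. We may therefore assume that $E$ is finite and that $\lambda_x:=n\mu(\{x\})>0$ for all $x$. Then $(W_{xy})$ is a positive semidefinite matrix, and we identify $T$ with $(\sqrt{\lambda_x\lambda_y}W_{xy})$.

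\medskip\noindent\emph{Step 1: a gas with two charges.}
Let $\Phi$ be a centered Gaussian vector with covariance $W$. For points $x_j$ and real charges $q_j$,
\begin{equation}\label{eq:SG}
 \exp\Bigl(-\sum_{j<k}q_jq_kW_{x_jx_k}\Bigr)=\E\prod_j\exp\bigl(\tfrac12q_j^2W_{x_jx_j}+iq_j\Phi_{x_j}\bigr).
\end{equation}
Set $\Psi=\exp\sum_x\lambda_x(e^{W_{xx}/2}\cos\Phi_x-1)$ and $Y=\E\Psi$. If $\mathcal N$ is Poisson with mean $n$, then
\[
 \E z_{\mathcal N}(W)=\E\exp\sum_x\lambda_x\bigl(e^{W_{xx}/2+i\Phi_x}-1\bigr)\le Y .
\]
Since $n$ is an integer, $\mathbb P(\mathcal N\ge n)\ge1/2$ \cite{Teicher}. By \eqref{eq:jensen}, $z_n(W)-1\le2(Y-1)$. It remains to prove that $\log Y\le\frac12e^{4\eta}\Tr\omega(T)$.

Let $(x_j,q_j)$ be a Poisson process on $E\times\{\pm1\}$ with intensity $\lambda_x/2$ at each of $(x,\pm1)$. The expectation of \eqref{eq:SG} over this process is $Y$. Let $\langle\cdot\rangle$ denote the associated Gibbs average. Write $\sigma_x$ for the net charge at $x$, and put $h=W\sigma$. Applying \eqref{eq:SG} with one more charge $q\in\R$ at $x$, and using $\Psi>0$, we obtain
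\begin{equation}\label{eq:domination}
 \langle e^{-qh_x}\rangle=Y^{-1}e^{q^2W_{xx}/2}\,\E[e^{iq\Phi_x}\Psi]\le e^{q^2\eta/2}.
\end{equation}

\medskip\noindent\emph{Step 2: correlation identities.}
Put $R_{xy}=\langle\sum_{j\ne k}q_jq_k\one_{x_j=x}\one_{x_k=y}\rangle$. The Mecke formula for one and two points \cite[Chapter 4]{LP} gives
\begin{align*}
 R_{xy}&=-\lambda_x\langle\sigma_y\sinh h_x\rangle,\qquad
 \langle\sigma_x\sigma_y\rangle=R_{xy}+\one_{x=y}\lambda_x\langle\cosh h_x\rangle,\\
 R_{xy}&=\frac{\lambda_x\lambda_y}4\sum_{q,q'=\pm1}qq'\langle e^{-qh_x-q'h_y-qq'W_{xy}}\rangle\\
 &=\lambda_x\lambda_y\bigl(\cosh W_{xy}\langle\sinh h_x\sinh h_y\rangle-\sinh W_{xy}\langle\cosh h_x\cosh h_y\rangle\bigr).
\end{align*}
Introduce
\begin{gather*}
 S_{xy}=-\frac{R_{xy}}{\sqrt{\lambda_x\lambda_y}},\qquad a_x=\sqrt{\lambda_x}\sinh h_x,\qquad b_x=\frac{\sigma_x}{\sqrt{\lambda_x}},\\
 \Theta_{xy}=\frac{\sinh W_{xy}}{W_{xy}}\langle\cosh h_x\cosh h_y\rangle ,
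\end{gather*}
with the quotient equal to $1$ when $W_{xy}=0$. Denote the entrywise product by $\odot$, and order symmetric matrices as quadratic forms. By Schur's product theorem, $\Theta$ and $(\cosh W_{xy}-1)_{x,y}$ are positive semidefinite. The three identities and \eqref{eq:domination} then imply
\[
 \langle ab^{\mathsf T}\rangle=S,\qquad\langle bb^{\mathsf T}\rangle\le e^{\eta/2}-S,\qquad
 \langle aa^{\mathsf T}\rangle\le T\odot\Theta-S .
\]
Expanding $\langle(a-Tb)(a-Tb)^{\mathsf T}\rangle\ge0$, we deduce
\[
 (1+T)S(1+T)\le T\odot\Theta+e^{\eta/2}T^2 .
\]
Multiply by $B=T(1+T)^{-2}\ge0$ and take the trace:
\begin{equation}\label{eq:mermin}
 \Tr TS\le\Tr B(T\odot\Theta)+e^{\eta/2}\Tr BT^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the entrywise product.}
Every entry of $\Theta$ is at least $1$, and $\Theta_{xx}\le e^{3\eta}$ by \eqref{eq:domination}. Let $(e_j)$ be a real orthonormal eigenbasis of $T$, with eigenvalues $\kappa_j$. Define the symmetric array
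\[
 \pi_{jk}=\sum_{x,y}e_j(x)e_k(x)\,\Theta_{xy}\,e_j(y)e_k(y)-\one_{j=k}.
\]
Its off-diagonal entries are nonnegative because $\Theta$ is positive semidefinite. Its diagonal entries are nonnegative because $\Theta_{xy}\ge1$. Completeness of the basis gives $\sum_k\pi_{jk}=\sum_xe_j(x)^2\Theta_{xx}-1\le e^{3\eta}-1$.

Put $u_j=\kappa_j/(1+\kappa_j)$. Then $u_j\kappa_k+u_k\kappa_j\le u_j\kappa_j+u_k\kappa_k$, and hence
\[
 \Tr B(T\odot\Theta)-\Tr BT=\sum_{j,k}\frac{\kappa_j\kappa_k}{(1+\kappa_j)^2}\pi_{jk}
 \le\sum_{j,k}u_j\kappa_k\pi_{jk}\le(e^{3\eta}-1)\sum_ju_j\kappa_j .
\]
Since $\Tr BT+\Tr BT^2=\sum_ju_j\kappa_j$, inequality \eqref{eq:mermin} becomes
\[
 \Tr TS\le(e^{3\eta}-1+e^{\eta/2})\sum_ju_j\kappa_j\le e^{4\eta}\sum_j\frac{\kappa_j^2}{1+\kappa_j}.
\]

\medskip\noindent\emph{Step 4: integration.}
Apply this to $tW$, for $0<t\le1$. The left-hand side is then $2t\,\partial_t\log Y(tW)$, and the right-hand side is $e^{4\eta}t\,\partial_t\Tr\omega(tT)$. Integrating in $t$ completes the proof.
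\end{proof}

\section{Uniform bounds for arbitrary reference measures}\label{sec:criterion}

In this section $\mu=\rho$, and a function of one variable is identified with the kernel it defines at $x-y$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $K=g^\circ_\rho$. If $K\notin L^2$, then martingale convergence shows that $\|K_\cP\|_2\to\infty$ along a generating sequence of partitions. By \eqref{eq:jensen}, \eqref{eq:finite}, and \eqref{eq:trace},
\[
 \liminf_{N\to\infty}F_N(\beta)\ge\tfrac12\omega(\beta\|K_\cP\|_2)
\]
for each $\cP$. This proves (ii). From now on, assume that $K\in L^2$.

\medskip\noindent\emph{Step 1: $r_1\in L^2(\rho^{\otimes2})$.}
By Lemma~\ref{lem:long}, $r_1^\circ\in L^2$. Since $\rho$ has no atoms, there are two balls of positive mass at positive distance. For either ball $B$,
\[
 \rho(B)(r_1*\rho)(x)=\int_Br_1(x-y)\rho(\mathrm dy)-\int_Br_1^\circ(x,y)\rho(\mathrm dy)+\text{const}.
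\]
The first integral is bounded away from $B$, and the second is in $L^2(\rho)$. Using both balls, we find $r_1*\rho\in L^2(\rho)$. Hence $r_1\in L^2(\rho^{\otimes2})$.

\medskip\noindent\emph{Step 2: the potential generated by small scales.}
For $j\ge0$, define $t_j$ by $\nu((t_j,1])=2^j$. Put $k_j=r_{t_j}-r_{t_{j+1}}$ and $h_j=k_j*\rho$. Each $k_j$ is positive definite, with $k_j(0)=2^j$. Monotonicity of $\varphi$ gives
\[
 0\le k_j\le2^j\varphi(\cdot/t_j)\le r_1 .
\]
Take a grid of cubes $Q$ of diameter $t$. The rapid decay of $\varphi$ and the inequality $2\rho(Q)\rho(Q')\le\rho(Q)^2+\rho(Q')^2$ yield
\[
 \iint\varphi(\cdot/t)\le C\sum_Q\rho(Q)^2\le C\iint\varphi(\cdot/t)^2 .
\]
Consequently,
\[
 a_j:=2^j\iint k_j\le C\iint\bigl(2^j\varphi(\cdot/t_j)\bigr)^2\longrightarrow0 .
\]
The convergence is dominated by $r_1^2$, and it holds pointwise off the diagonal because $2^j\le Ct_j^{-s-1}$.

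Cauchy--Schwarz for the quadratic form of $k_j$ gives $\|h_j\|_\infty\le\sqrt{a_j}$, while $\int h_j\dd\rho=2^{-j}a_j$. Since $a_j\to0$, there is $C$, depending on $\beta$, such that $\exp(2\beta\sum_{i=J}^j\sqrt{a_i})\le C(3/2)^{j-J}$ for all $j\ge J\ge0$. Telescoping, we obtain
\begin{equation}\label{eq:smallpotential}
 \int\bigl(e^{2\beta\,r_{t_J}*\rho}-1\bigr)\dd\rho
 \le\sum_{j\ge J}\int2\beta h_j\exp\Bigl(2\beta\sum_{i=J}^jh_i\Bigr)\dd\rho\le C2^{-J}.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Choose $J$ with $2^J\le N<2^{J+1}$, and write $g=g_1+G+r_{t_J}$. Lemma~\ref{lem:long} and Cauchy--Schwarz give
\[
 \cZ_{N,\rho}(\beta;g)\le e^{C\beta}\,\cZ_{N,\rho}(2\beta;G)^{1/2}\,\cZ_{N,\rho}(2\beta;r_{t_J})^{1/2}.
\]
By \eqref{eq:pointwise} and \eqref{eq:smallpotential}, $\cZ_{N,\rho}(2\beta;r_{t_J})\le(1+C/N)^N$. Since $0\le G\le\min\{N,r_1\}$, the kernel $W=2\eps G^\circ$ satisfies
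\[
 |W|\le8\beta,\qquad\|NA_W\|_{\rm HS}\le4\beta\|r_1\|_{L^2(\rho^{\otimes2})}.
\]
Theorem~\ref{thm:det} and \eqref{eq:trace} therefore bound $\cZ_{N,\rho}(2\beta;G)$ uniformly in $N$. This proves the uniform estimate.

For any symmetric square-integrable kernel with zero mean in each variable, $\cU_N$ converges in law to $\frac12\sum_j\kappa_j(Z_j^2-1)$, where the $\kappa_j$ are the eigenvalues of its operator \cite[Section 5.5.2]{Serfling}. As in \cite{WZ}, the bound at $2\beta$ makes $e^{-\beta\cU_N(g)}$ uniformly integrable. Hence $\cZ_{N,\rho}(\beta;g)$ converges to $\prod_je^{\beta\kappa_j/2}(1+\beta\kappa_j)^{-1/2}$.
\end{proof}

\section{Trial states with a prescribed marginal}\label{sec:trial}

Assumption~\ref{A2} is in force from now on. For a cube $Q$ of positive mass, let $\rho_Q=\one_Q\rho/\rho(Q)$. For such a measure $\mu=\rho_Q$, define
\[
 \cV_n(\mu)=\sup_P\Bigl\{-\eps\binom n2\iint g^\circ_\mu\dd P^{(2)}-\Ent(P\mid\mu^{\otimes n})\Bigr\}.
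\]
The supremum runs over symmetric laws $P$ that have a bounded density with respect to $\mu^{\otimes n}$ and satisfy $P^{(1)}=\mu$. Taking $P=\mu^{\otimes n}$ shows that $\cV_n\ge0$. We set $\cV_0=\cV_1=0$. The constraint on the marginal allows different cubes to be combined without error.

\begin{lemma}\label{lem:cells}
For any family of disjoint cubes of positive mass,
\[
 F_N(\beta)\ge\sum_Q\E\,\cV_{n_Q}(\rho_Q),
\]
where $n_Q$ is binomial with parameters $N$ and $\rho(Q)$.
\end{lemma}

\begin{proof}
It suffices to treat a finite family. Regard the complement of its union as one more cell. Assign the particles to cells independently, with probabilities given by $\rho$. Given the assignment, let different cells be independent. Give the $n_Q$ particles in $Q$ a law $P_{Q,n_Q}$ allowed in the definition of $\cV_{n_Q}(\rho_Q)$, and use the product law in the extra cell.

The resulting law has relative entropy $\sum_Q\E\,\Ent(P_{Q,n_Q}\mid\rho_Q^{\otimes n_Q})$ with respect to $\rho^{\otimes N}$. Each particle has law $\rho$. Two particles in different cells have the same conditional law as under $\rho^{\otimes N}$. Therefore
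\[
 \E\sum_{i<j}g^\circ_\rho(X_i,X_j)=\sum_Q\E\binom{n_Q}2\iint g\dd\bigl(P^{(2)}_{Q,n_Q}-\rho_Q^{\otimes2}\bigr).
\]
The last integral equals $\iint g^\circ_{\rho_Q}\dd P^{(2)}_{Q,n_Q}$. Apply \eqref{eq:gibbs} and optimize.
\end{proof}

A Gibbs law need not have the required marginal. The next lemma corrects it at the price of a small change in temperature.

\begin{lemma}\label{lem:repair}
Let $\mu=\rho_Q$ and $0<\theta<1$. Let $K$ be either $g^\circ_\mu$ or $(g^\circ_\mu)_\cP$, and put $P=P_{n,\theta^2\eps K}$. If $\theta P^{(1)}\le\mu$, then
\[
 \cV_n(\mu)\ge\log z_n(\theta^2\eps K).
\]
\end{lemma}

\begin{proof}
Write $\pi=P^{(1)}$. Independently for each particle, keep it with probability $\theta$, and otherwise resample it from $(\mu-\theta\pi)/(1-\theta)$. This Markov kernel sends $\pi$ to $\mu$, and multiplies signed measures of mass zero by $\theta$. The new law $\widetilde P$ has bounded density and marginal $\mu$, and
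\[
 \widetilde P^{(2)}-\mu^{\otimes2}=\theta^2\bigl(P^{(2)}-\pi^{\otimes2}\bigr).
\]
Since $\iint g^\circ_\mu\dd\pi^{\otimes2}\ge0$, it follows that
\[
 \iint g^\circ_\mu\dd\widetilde P^{(2)}\le\theta^2\iint g^\circ_\mu\dd P^{(2)}=\theta^2\iint K\dd P^{(2)}.
\]
When $K=(g^\circ_\mu)_\cP$, the equality holds because the density of $P$ depends only on the cells of $\cP$. By data processing,
\[
 \Ent(\widetilde P\mid\mu^{\otimes n})\le\Ent(P\mid\pi^{\otimes n})\le\Ent(P\mid\mu^{\otimes n}).
\]
The equality case of \eqref{eq:gibbs} concludes the proof.
\end{proof}

For the logarithmic kernel, all scales contribute, and we use a different state.

\begin{lemma}\label{lem:urn}
Suppose that $\rho=M^{-1}\sum_{a=1}^M\rho_a$, where the $\rho_a$ are probability measures. If $N'>N$ is a multiple of $M$, then
\[
 F_N(\beta)\ge\frac{\beta N}{2(N'-1)}\cdot\frac1M\sum_{a}\iint g^\circ_\rho\dd\rho_a^{\otimes2}-\frac{MN}{N'-N}.
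\]
\end{lemma}

\begin{proof}
Draw $N$ labels without replacement from an urn holding $N'/M$ copies of each $a$. Given the labels, sample the particles independently from the corresponding $\rho_a$. The resulting law satisfies
\[
 P^{(2)}=\frac{N'}{N'-1}\rho^{\otimes2}-\frac1{(N'-1)M}\sum_a\rho_a^{\otimes2},
\]
which gives the first term. Let $(p_a)$ be the conditional law of the next label after $k<N$ draws. Its entropy relative to the uniform law is at most $M\sum_a(p_a-1/M)^2$. By the hypergeometric variance formula, this has expectation
\[
 \frac{(M-1)k}{(N'-1)(N'-k)}\le\frac M{N'-N}.
\]
The chain rule and data processing give $\Ent(P\mid\rho^{\otimes N})\le MN/(N'-N)$. Now use \eqref{eq:gibbs}.
\end{proof}

\section{Sharp dependence on \texorpdfstring{$N$ and $\beta$}{N and beta}}\label{sec:asymptotics}

In the proof of Theorem~\ref{thm:constants}, we fix a sequence $(N,\beta)$ in the relevant regime. The symbol $o(1)$ refers to this sequence, with auxiliary parameters held fixed. The symbol $o_\delta(1)$ denotes a quantity whose absolute value has a limit superior along the sequence that tends to zero with $\delta$. For $s>0$, we will use
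\begin{equation}\label{eq:gamma}
 \beta^{d/\alpha}=N\gamma^{d/\alpha},\qquad N^2\eps^{d/s}\asymp N\gamma^{d/s}.
\end{equation}

\subsection{The logarithmic kernel}

\begin{proof}[Proof of Theorem~\ref{thm:constants}\textup{(i)}]
Let $\beta\ge1$, $\Lambda=\min\{\beta,N\}$, and $\ell=\Lambda^{-1/d}$. Write $g=g_1+G+r_\ell$. Then $G(0)=\frac{c_{d,0}}d\log\Lambda$ and $G*\rho\le C$. By Lemma~\ref{lem:long} and \eqref{eq:pointwise},
\[
 -\cU_N(g_1+G)\le\frac{c_{d,0}}{2d}\log\Lambda+C .
\]
If $\beta\ge N$, then \eqref{eq:pointwise} gives $-\cU_N(r_\ell)\le CN\ell^d=C$. If $\beta\le N$, then $\eps r_\ell^\circ\ge-C/N$, and Theorem~\ref{thm:pair} gives $\log z_N(\eps r_\ell^\circ)\le C\beta^2\|r_\ell\|_2^2\le C\beta$. In both cases,
\begin{equation}\label{eq:logupper}
 F_N(\beta)\le\frac{c_{d,0}}{2d}\beta\log\Lambda+C\beta\qquad(\beta\ge1,\ N\ge2).
\end{equation}

For the lower bound, fix $\delta\in(0,1/2)$ and let $M=\lfloor\delta\Lambda\rfloor$. Choose a multiple $N'$ of $M$ in $[(1+\delta)N,(1+2\delta)N]$. Cover a fixed ball of mass at least $1-\delta$ by $O(M^{1-\delta})$ disjoint cubes of side $M^{-(1-\delta)/d}$. For each cube $Q$, take $\lfloor M\rho(Q)\rfloor$ of the measures $\rho_a$ to be $\rho_Q$. This defines at least $(1-\delta-o(1))M$ of them. Take the others equal to the normalized remaining part of $\rho$.

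Since $g*\rho$ is bounded above, each measure of the first kind satisfies
\[
 \iint g^\circ_\rho\dd\rho_a^{\otimes2}\ge\frac{c_{d,0}(1-\delta)}d\log M-C .
\]
For the others, this integral is nonnegative by admissibility. As $MN/(N'-N)\le\beta$, Lemma~\ref{lem:urn} gives $F_N(\beta)\ge(1-o_\delta(1))\frac{c_{d,0}}{2d}\beta\log\Lambda$. Let $\delta\to0$.
\end{proof}

\subsection{The Debye--H\"uckel regime}

Let $0<s<d/2$, so that $1<d/\alpha<2$. The layer-cake formula and Euler's beta integral give, for $b\ge0$,
\begin{equation}\label{eq:DHintegral}
 \frac1{2(2\pi)^d}\int\omega(b|\xi|^{-\alpha})\dd\xi
 =\frac{v_d\,b^{d/\alpha}}{2(2\pi)^d}\int_0^\infty\frac{u^{1-d/\alpha}}{1+u}\dd u=a_{d,s}b^{d/\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constants}\textup{(ii)}]
In this regime $N\to\infty$, so $N\eps\sim\beta$.

\medskip\noindent\emph{Upper bound.}
Fix $\eta>0$ and take $\ell=(\eps/\eta)^{1/s}$, so that $|\eps g^\circ_\ell|\le C\eta$. By \eqref{eq:pointwise} and \eqref{eq:gamma},
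\[
 -\beta\cU_N(r_\ell)\le C\beta N\ell^\alpha\le C_\eta N\gamma^{d/s}=o(\beta^{d/\alpha}).
\]
The operator with kernel $g_\ell^\circ$ is unitarily equivalent to a compression of $\sqrt\rho\,\widehat{g_\ell}(D)\sqrt\rho$. Moreover, $\widehat{g_\ell}\in L^1$ and $\widehat{g_\ell}\le|\xi|^{-\alpha}$. Theorem~\ref{thm:det}, Lemma~\ref{lem:semiclassical}, and \eqref{eq:DHintegral} yield
\[
 F_N(\beta)\le e^{C\eta}a_{d,s}(N\eps)^{d/\alpha}\int\rho^{d/\alpha}\dd x+\log2+o(\beta^{d/\alpha}).
\]
Let $\eta\to0$.

\medskip\noindent\emph{Lower bound.}
Fix $L>0$ and use a grid of side $\ell=L\beta^{-1/\alpha}$. Then $\ell\to0$, and $N\ell^d=L^d\gamma^{-d/\alpha}\to\infty$. Let $x$ be a Lebesgue point with $\rho(x)>0$, and let $Q=Q(x)$ be the cube containing it. Consider any integers $n\sim N\ell^d\rho(x)$.

Rescale $Q$ to the unit cube. Then $\rho_Q$ becomes a uniformly bounded density that tends to $1$ in $L^1$. The kernel $n\eps g$ becomes $n\eps\ell^{-s}g_{d,s}^{(m\ell)}$, and $n\eps\ell^{-s}\to b:=L^\alpha\rho(x)$. Fix a partition $\cP$ of the unit cube into equal subcubes, and let $K=(g^\circ_{\rho_Q})_\cP$. By dominated convergence, $n\eps K\to bK^*_\cP$, where $K^*$ is the centering of $g_{d,s}$ for Lebesgue measure on the unit cube.

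Fix $\theta\in(0,1)$, and let $P=P_{n,\theta^2\eps K}$. The matrix $K$ is positive semidefinite and $n\eps K$ is bounded, so $-\eps\sum_{i<j}K(X_i,X_j)\le C$ along the sequence. By \eqref{eq:gibbs} and \eqref{eq:jensen},
\[
 n\,\Ent(P^{(1)}\mid\rho_Q)\le\Ent(P\mid\rho_Q^{\otimes n})\le C .
\]
The density of $P^{(1)}$ with respect to $\rho_Q$ is constant on each subcube, and the masses of the subcubes are eventually bounded below. This density therefore tends to $1$ uniformly, and Lemma~\ref{lem:repair} applies. Together with \eqref{eq:finite}, it gives
\[
 \liminf\cV_n(\rho_Q)\ge\tfrac12\Tr\omega\bigl(\theta^2bA_{K^*_\cP}\bigr).
\]

Apply the last inequality in \eqref{eq:trace} with $e_k(y)=e^{2\pi ik\cdot y}$, $k\in\mathbb Z^d\setminus\{0\}$. Then refine $\cP$ and let $\theta\to1$. Since $A_{K^*}$ is bounded, we obtain
\begin{equation}\label{eq:local}
 \liminf\cV_n(\rho_Q)\ge\frac12\sum_{k\ne0}\omega(b\,\tau_k),
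\end{equation}
where
\[
 \tau_k=\langle e_k,A_{K^*}e_k\rangle=(2\pi)^{-d}\int|\xi+2\pi k|^{-\alpha}\,\bigl|\widehat{\one_{[0,1]^d}}(\xi)\bigr|^2\dd\xi .
\]
By Fatou's lemma and Plancherel's identity, $\liminf_{|k|\to\infty}|2\pi k|^\alpha\tau_k\ge1$.

The ratio $n_Q/(N\ell^d\rho(x))$ tends to $1$ in probability, and $\cV_n\ge0$. Hence \eqref{eq:local} also holds for $\E\,\cV_{n_Q}(\rho_Q)$. Write the sum in Lemma~\ref{lem:cells} as $\ell^{-d}\int\E\,\cV_{n_{Q(x)}}(\rho_{Q(x)})\dd x$, with cubes of mass zero contributing zero. Fatou's lemma gives
\[
 \liminf\beta^{-d/\alpha}F_N(\beta)\ge\int\frac1{2L^d}\sum_{k\ne0}\omega\bigl(\rho(x)L^\alpha\tau_k\bigr)\dd x .
\]
Finally, let $L\to\infty$, viewing the sum as the integral of a step function of $\xi=2\pi k/L$. By Fatou's lemma and \eqref{eq:DHintegral}, the limit inferior of the right-hand side is at least $a_{d,s}\int\rho^{d/\alpha}\dd x$.
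\end{proof}

\subsection{The regime of close pairs}

Let $d/2\le s<d$. Define $J(\lambda)=\int_{|z|<\lambda}\psi(g_{d,s}(z))\dd z$, so that
\[
 \int_{|z|<\ell}\psi(\eps g_{d,s})\dd z=\eps^{d/s}J(\ell\eps^{-1/s}).
\]
If $s=d/2$, then $J(\lambda)\sim\frac d2v_dc_{d,s}^2\log\lambda$ as $\lambda\to\infty$. If $s>d/2$, then
\[
 J(\infty)=v_dc_{d,s}^{d/s}\int_0^\infty(1-e^{-u})u^{-d/s}\dd u=\frac{s\,v_d}{d-s}\,\Gamma\Bigl(2-\frac ds\Bigr)c_{d,s}^{d/s}.
\]
In both cases, $J(a\lambda)\sim J(\lambda)$ for fixed $a>0$, locally uniformly in $a$.

\begin{proof}[Proof of Theorem~\ref{thm:constants}\textup{(iii)} and \textup{(iv)}]
Put
\[
 \lambda=(1+\beta)^{-1/\alpha}\eps^{-1/s},\qquad\mathcal M=\binom N2\eps^{d/s}J(\lambda).
\]
Since $\lambda^{-s}\le C(\gamma+\gamma^{d/\alpha})$, we have $\lambda\to\infty$. Both assertions are then equivalent to $F_N(\beta)\sim\|\rho\|_2^2\,\mathcal M$. By \eqref{eq:gamma}, and because $J(\lambda)\to\infty$ when $s=d/2$,
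\begin{equation}\label{eq:negligible}
 \beta^2+\beta^{d/\alpha}=o(\mathcal M).
\end{equation}
Passing to subsequences, we may assume that either $\beta\to0$ or $\beta\ge\beta_0>0$. Let $\delta>0$ be small.

\medskip\noindent\emph{The case $\beta\to0$.}
Corollary~\ref{cor:pair}, with $w=\eps g$, gives
\[
 F_N(\beta)=(1+O(\beta))\binom N2\int\psi(\eps g(z))\,c_\rho(z)\dd z+O(\beta^2),
\]
where $c_\rho(z)=\int\rho(x)\rho(x+z)\dd x$ is a continuous probability density. The region $|z|>\delta$ contributes at most $C_\delta\beta^2$. On $|z|\le\delta$, we have $c_\rho=\|\rho\|_2^2+o_\delta(1)$ and $\psi(\eps g)=(1+o_\delta(1))\psi(\eps g_{d,s})$. The claim follows from \eqref{eq:negligible}.

\medskip\noindent\emph{The case $\beta\ge\beta_0$: upper bound.}
Set $\ell=(\delta/\beta)^{1/\alpha}$. For fixed $\delta$, the ratio $\ell\eps^{-1/s}/\lambda$ stays in a compact subset of $(0,\infty)$. Hence, for fixed $a>0$,
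\begin{equation}\label{eq:mainterm}
 \binom N2\int_{|z|<a\ell}\psi(\eps g_{d,s})\dd z\sim\mathcal M .
\end{equation}
By \eqref{eq:negligible}, each of $1$, $\ell^{-d}$, $\beta\ell^{-s}$, and $\beta^2\ell^{d-2s}$ is $o(\mathcal M)$.

We use \eqref{eq:pointwise} for $g_\ell$. For $w=\eps r_\ell$, we have $N\|w*\rho\|_\infty\le C\delta$, so Corollary~\ref{cor:pair} applies. Since $c_\rho\le\|\rho\|_2^2$, we obtain
\[
 F_N(\beta)\le C\beta\ell^{-s}+(1+C\delta)\|\rho\|_2^2\binom N2\int\psi(\eps r_\ell)\dd z+C\delta^2 .
\]
By \eqref{eq:scales}, the part $|z|>\ell$ of the integral is at most $C\eps^2\ell^{d-2s}$. Elsewhere we use $r_\ell\le g_{d,s}$ and \eqref{eq:mainterm}. Thus $F_N(\beta)\le(1+o_\delta(1))\|\rho\|_2^2\mathcal M$.

\medskip\noindent\emph{The case $\beta\ge\beta_0$: lower bound.}
Take a grid with the same side $\ell$, and call a cube \emph{good} if $\rho(Q)\ge\delta\ell^d$. There are at most $\delta^{-1}\ell^{-d}$ good cubes. For each of them, $N\rho(Q)\ge\delta N\ell^d\to\infty$. If $2\le n\le2N\rho(Q)$, then
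\[
 n\eps\|g*\rho_Q\|_\infty\le C\beta\ell^\alpha\le C_1\delta .
\]
Let $\theta=e^{-2C_1\delta}$. By Theorem~\ref{thm:pair}, the Gibbs law of $\theta^2\eps g^\circ_{\rho_Q}$ has marginal at most $\rho_Q/\theta$. Lemma~\ref{lem:repair} and Corollary~\ref{cor:pair} then give
\[
 \cV_n(\rho_Q)\ge(1-C\delta)\binom n2\iint\psi(\eps g)\dd\rho_Q^{\otimes2}-C\delta^2 .
\]
Uniformly over good cubes, $n_Q/(N\rho(Q))\to1$ in $L^2$. Therefore
\[
 \E\Bigl[\binom{n_Q}2;\,n_Q\le2N\rho(Q)\Bigr]\sim\binom N2\rho(Q)^2 .
\]
Lemma~\ref{lem:cells} now yields
\[
 F_N(\beta)\ge(1-o_\delta(1))\binom N2\sum_{Q\ \rm good}\iint_{Q\times Q}\psi(\eps g(x-y))\rho(x)\rho(y)\dd x\dd y-o(\mathcal M).
\]

Let $\bar\rho$ be the function obtained by averaging $\rho$ on each cube. Since $\ell\le(\delta/\beta_0)^{1/\alpha}$, we have $\|\rho-\bar\rho\|_2=o_\delta(1)$. By Young's inequality and \eqref{eq:mainterm} with $a=\sqrt d$, replacing $\rho$ by $\bar\rho$ above costs $o_\delta(1)\mathcal M$. Next, restrict $x$ to the points at distance at least $\delta\ell$ from $\partial Q$, and $y$ to $B(x,\delta\ell)$. By \eqref{eq:mainterm} with $a=\delta$,
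\[
 \binom N2\iint_{Q\times Q}\psi(\eps g(x-y))\dd x\dd y\ge(1-o_\delta(1))|Q|\,\mathcal M .
\]
The cubes that are not good contribute at most $\delta$ to $\|\bar\rho\|_2^2$. Hence $F_N(\beta)\ge(\|\rho\|_2^2-o_\delta(1))\mathcal M$. Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Proof of the two-sided estimate}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We first show that, for $s<d/2$ and any fixed $\beta_1$,
\begin{equation}\label{eq:boundedbeta}
 F_N(\beta)\asymp\beta^2\qquad(0<\beta\le\beta_1,\ N\ge2),
\end{equation}
with constants that also depend on $\beta_1$. The kernel $g^\circ_\rho$ is bounded below and square integrable, so Theorem~\ref{thm:pair} gives the upper bound. For small $\beta$, the same theorem gives
\[
 F_N(\beta)\ge\frac14\binom N2\eps^2\|(g^\circ_\rho)_-\|_{L^2(\rho^{\otimes2})}^2 .
\]
This norm is positive, because $g^\circ_\rho$ is nonzero and has mean zero. Monotonicity of $F_N$ extends the lower bound up to $\beta_1$.

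Let $s=0$. Theorem~\ref{thm:constants}(i) gives the result when $\min\{\beta,N\}\ge\beta_1$, for some $\beta_1\ge1$. The case $\beta\le\beta_1$ is \eqref{eq:boundedbeta}. If $N\le\beta_1\le\beta$, then $F_N(\beta)\asymp\beta$, by \eqref{eq:logupper} and monotonicity of $F_N(\beta)/\beta$.

Let $s>0$. There is $\gamma_0\in(0,1)$ such that the result holds for all $N\ge2$ and $\gamma\le\gamma_0$. This follows from Theorem~\ref{thm:constants}(iii)--(iv) if $s\ge d/2$, and from Theorem~\ref{thm:constants}(ii) and \eqref{eq:boundedbeta} if $s<d/2$. When $\gamma_0\le\gamma\le1$, all the expressions in the statement are comparable to $N$. It therefore remains to show that $F_N(\beta)\asymp\beta N^{s/d}$ for $\gamma\ge\gamma_0$.

With $\ell=N^{-1/d}$, the bounds \eqref{eq:pointwise} give
\[
 -\cU_N(g)\le C\ell^{-s}+CN\ell^\alpha\le CN^{s/d},
\]
which proves the upper estimate. At $\beta_*=\gamma_0N^{\alpha/d}$, we already know that $F_N(\beta_*)\ge cN$. Hence, for $\beta\ge\beta_*$,
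\[
 F_N(\beta)\ge\frac\beta{\beta_*}F_N(\beta_*)\ge c\beta N^{s/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
The relative entropy equals $\beta F_N'(\beta)-F_N(\beta)$. By Theorem~\ref{thm:constants}, $F_N(t\beta)/F_N(\beta)\to t^p$ for every $t>0$. These functions of $t$ are convex, so their derivatives at $t=1$ converge to $p$.
\end{proof}

\end{document}
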